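\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Hypothesis}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hb}{\cH_{\mathrm b}}
\newcommand{\Hp}{\cH_{\mathrm p}}
\newcommand{\Hd}{\cH_{\mathrm d}}
\newcommand{\Hac}{\cH_{\mathrm{ac}}}
\newcommand{\Hardy}{\mathsf{H}^2}
\newcommand{\tom}{\tilde\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
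\title[Completeness and decaying states]{Asymptotic completeness and decaying states in dissipative scattering theory without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For dissipative operators $H=H_0+V-iC^*C$, Faupin and Fr\"ohlich linked asymptotic completeness to the absence of spectral singularities, and showed that the decaying states are spanned by generalized eigenvectors. They assumed finitely many eigenvalues and finitely many spectral singularities, all of finite order. We determine what holds without these assumptions. For $-\Delta+V-iW$ on $\R^d$ with potentials of size $\langle x\rangle^{-\rho}$, $\rho>\max(1,\frac{2d}{d+2})$, we give a necessary and sufficient condition for asymptotic completeness which allows infinitely many eigenvalues. The description of the decaying states can fail, even for Schwartz potentials. In every dimension, it holds for all potentials of size $e^{-\omega(|x|)}$ if and only if $\int^\infty\omega(r)r^{-3/2}dr=\infty$.
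\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the long-time behavior of a quantum particle that can be absorbed. The standard example is the optical model of Feshbach, Porter and Weisskopf \cite{FPW}, in which a neutron near a nucleus evolves under the contraction semigroup $e^{-itH}$, with
\begin{equation}\label{eq:schr}
H=-\Delta+V-iW,\qquad V \text{ real},\quad W\ge0 .
\end{equation}
The loss of norm of $e^{-itH}u$ measures the probability of capture. Two questions arise. The first is asymptotic completeness: does every state orthogonal to the generalized eigenvectors of $H^*$ come from a free incoming state? The second goes back to Davies \cite{Da}: do the generalized eigenvectors of $H$ span all the states that are captured with probability one?

The foundations of the theory are due, among others, to Kato \cite{Ka}, Simon \cite{Si79} and Davies \cite{Da}. Faupin and Fr\"ohlich \cite{FF} treated both questions for abstract operators having finitely many eigenvalues and finitely many spectral singularities, each of finite order. In this class the second answer is positive. The first is positive if there is no spectral singularity, and negative if there is a sufficiently strong one. Their application is to compactly supported potentials on $\R^3$.

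Faupin and Nicoleau \cite{FN} then characterized the invertibility of the scattering operator. They allow polynomially decaying potentials, provided that $-\Delta+V$ has finitely many eigenvalues and that the threshold is regular. They do not identify the decaying states, and ask whether the description of \cite{FF} persists. Generic completeness is proven in \cite{Fa}, and non-dissipative operators are treated in \cite{FaFra,Fra}. On the half-line, Stepin \cite{St} proved completeness in the absence of spectral singularities for potentials with a finite first moment. An older line of work rests on the functional model of Sz.-Nagy and Foias \cite{SNF}; see Pavlov \cite{Pa2} and Naboko \cite{Na}. Pavlov \cite{Pa1} also showed, in dimensions $1$ and $3$, that the decay $e^{-c\sqrt{|x|}}$ forces the number of eigenvalues to be finite. On the half-line with a complex boundary condition, he showed that the exponent $\frac12$ cannot be lowered. See \cite{BFV} for related quantitative results.

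Summary of main results: We first remove the finiteness assumptions from the abstract completeness theorem of \cite{FF} and make it an exact equivalence. We then characterize asymptotic completeness for \eqref{eq:schr} on $\R^d$, for all short-range potentials if $d\le2$, and for potentials of size $\langle x\rangle^{-\rho}$, $\rho>\frac{2d}{d+2}$, if $d\geq3$. No assumption is made on the eigenvalues or on the threshold of $-\Delta+V$. Finally, we show that the answer to the second question is negative in general, and we find the exact rate of decay at which it becomes positive.

\section{Hypotheses and statement of the main results}

\subsection{The model}
Let $\cH$ be a complex separable Hilbert space, with scalar product antilinear in the first argument. As in \cite{FF}, $H_0\ge0$ is self-adjoint, $V$ is symmetric, $C$ is bounded, and $V$ and $C^*C$ are relatively compact with respect to $H_0$. We put
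\[
H_V:=H_0+V,\qquad H:=H_V-iC^*C,\qquad R(z):=(H-z)^{-1},\qquad R_0(z):=(H_0-z)^{-1},
\]
and $\C_\pm:=\{\pm\im z>0\}$. Outside $[0,\infty)$, the spectrum of $H$ consists of isolated eigenvalues of finite algebraic multiplicity, none of them in $\C_+$. The group $e^{-itH}$ satisfies
\begin{equation}\label{eq:energy}
\partial_t\|e^{-itH}u\|^2=-2\|Ce^{-itH}u\|^2,\qquad \partial_t\|e^{itH^*}u\|^2=-2\|Ce^{itH^*}u\|^2 .
\end{equation}
The letter $c$ stands for positive constants that may change from line to line.

\subsection{Spectral subspaces}
Let $\Hb$ be the closed span of the eigenvectors of $H$ with real eigenvalues. These vectors lie in $\Ker C$, so they are also eigenvectors of $H_V$ and $H^*$. Let $\Hp(H)$ and $\Hp(H^*)$ be the \emph{closed} spans of the generalized eigenvectors of $H$ and $H^*$ with non-real eigenvalues. The spaces of decaying states are
\[
\Hd(H):=\{u:\ \lim_{t\to\infty}e^{-itH}u=0\},\qquad \Hd(H^*):=\{u:\ \lim_{t\to\infty}e^{itH^*}u=0\}.
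\]
They are closed, $\Hp(H)\subset\Hd(H)\subset\Hb^\perp$, and likewise for $H^*$. Following \cite{FF}, the wave operator
\[
W_-:=\slim_{t\to\infty}e^{-itH}e^{itH_0}
\]
is called \emph{asymptotically complete} if $\Ran W_-=(\Hb\oplus\Hp(H^*))^\perp$. In that case, by Proposition \ref{prop:wave} below, the restriction of $H$ to this subspace is similar to $H_0$.

\subsection{Hypotheses}
We write $E(\cdot)$ for the spectral measure of $H_V$, and $\Hac$ for its absolutely continuous subspace.

\begin{assumption}[The pair $H_V$, $H_0$]\label{h1}
The spectrum of $H_0$ is purely absolutely continuous, $H_V$ has no singular continuous spectrum, and $\slim_{t\to\infty}e^{-itH_V}e^{itH_0}$ exists and has range $\Hac$.
\end{assumption}

\begin{assumption}[Local smoothness of $C$]\label{h2}
There is an open set $\Lambda\subset\R$, with complement of Lebesgue measure zero, such that for every compact $K\subset\Lambda$,
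\[
\int_\R\|Ce^{-itH_V}E(K)u\|^2dt\le c_K\|u\|^2,\qquad u\in\cH .
\]
\end{assumption}

Both follow from Hypotheses 2.1, 2.3 and 2.4 of \cite{FF}. They allow $H_V$ to have infinitely many eigenvalues, embedded ones included. The finiteness assumptions of \cite{FF}, namely Hypotheses 2.2 and 2.5 there, are not made.

\begin{definition}
A point $\lambda\in\R\cup\{\infty\}$ is \emph{regular} if $CR(z)C^*$ is bounded on $(\mathcal U\cap\C_-)\setminus\sigma(H)$ for some neighborhood $\mathcal U$ of $\lambda$ in the Riemann sphere. Otherwise $\lambda$ is a \emph{spectral singularity}.
\end{definition}

Negative points are regular, and so are the regular points in the sense of \cite{FF}. The high-energy bound in \cite[Hypothesis 2.5]{FF} makes $\infty$ regular. For Schr\"odinger operators, the two notions of spectral singularity coincide on $(0,\infty)$; see Section \ref{ss:closed}.

\subsection{Main results}
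We begin with two abstract statements.

\begin{theorem}\label{thm:AC}
Under Hypotheses \ref{h1} and \ref{h2}, the following are equivalent:
\begin{itemize}
\item[(i)] $H$ has no spectral singularity in $\R\cup\{\infty\}$;
\item[(ii)] $W_-$ is asymptotically complete and $H$ has finitely many non-real eigenvalues;
\item[(iii)] $\Ran W_-$ has finite codimension in $\Hb^\perp$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.8]{FF}. It also gives the incompleteness result \cite[Theorem 2.10]{FF} with no condition on the strength of the singularity.

\begin{theorem}\label{thm:Hd}
Suppose that $\phi(z)CR(z)C^*$ is bounded on $\C_-\setminus\sigma(H)$ for some function $\phi\in\mathsf H^\infty(\C_-)$ which is a Blaschke product times an outer function. Then $\Hd(H)=\Hp(H)$ and $\Hd(H^*)=\Hp(H^*)$.
\end{theorem}

The setting of \cite[Theorem 2.6]{FF} corresponds to a rational $\phi$. Theorems \ref{thm:AC} and \ref{thm:Hd} adapt the similarity criterion and the theory of scalar multiples of \cite[Chapters VIII and IX]{SNF}, and we claim no novelty for the method.

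We turn to Schr\"odinger operators. In the next two theorems, $H$ is given by \eqref{eq:schr} on $L^2(\R^d)$, $d\ge1$, with $H_0=-\Delta$ and $C=\sqrt W$. We always assume that $W>0$ on some non-empty open set. A spectral singularity in $(0,\infty)$ is called a \emph{real resonance}. Consider the condition
\begin{equation}\label{eq:B}
H\text{ has no real resonance, and }\ \sup_{\lambda>0}\|CR(\lambda-i0)C^*\|<\infty .
\end{equation}

\begin{theorem}\label{thm:short}
Suppose that $|V|+W\le c\langle x\rangle^{-\rho}$ with $\rho>1$.
\begin{itemize}
\item[(a)] $\Ran W_-$ is closed if and only if \eqref{eq:B} holds.
\item[(b)] If $\rho>\frac{2d}{d+2}$, then $W_-$ is asymptotically complete if and only if \eqref{eq:B} holds.
\item[(c)] If $\rho>2$, then $W_-$ is asymptotically complete if and only if $H$ has no real resonance.
\item[(d)] If the eigenvalues of $H$ do not accumulate at $0$, then $W_-$ is asymptotically complete if and only if $H$ has no spectral singularity in $[0,\infty)$.
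\end{itemize}
\end{theorem}

Part (b) covers all $\rho>1$ if $d\le2$, and all $\rho>\frac65$ if $d=3$. It applies, for example, to $V=-\langle x\rangle^{-\rho}$ with such a $\rho<2$, and to a small multiple $W$ of a compactly supported potential. Then $H_V$ has infinitely many eigenvalues, and \eqref{eq:B} follows from the low-energy bounds of \cite{FoSk}. Under additional assumptions, (a) is contained in \cite{FN}, and (c) can be assembled from \cite{FF,FN,Wa1}. One case remains open: we do not know whether \eqref{eq:B} implies completeness when $d\ge3$ and $1<\rho\le\frac{2d}{d+2}$.

A function $\omega:(0,\infty)\to(0,\infty)$, with $\omega(0):=0$, is called a \emph{weight} if $\omega(r)/r$ is non-increasing and $\omega(r)/r^{\epsilon}$ is non-decreasing for some $\epsilon>0$. Weights are continuous, increasing and subadditive.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, let $\omega$ be a weight, and put $I(\omega):=\int_1^\infty\omega(r)r^{-3/2}dr$.
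\begin{itemize}
\item[(a)] Suppose that $I(\omega)=\infty$ and $|V|+W\le ce^{-\omega(|x|)}$. Then $H$ has finitely many eigenvalues and spectral singularities, and $\Hd(H)=\Hp(H)$.
\item[(b)] Suppose that $I(\omega)<\infty$. Then there are smooth radial potentials $V$ and $W$, with $W$ compactly supported and $|\partial^\alpha V|\le c_\alpha e^{-\omega(|x|)}$ for all $\alpha$, such that $\Hd(H)\ne\Hp(H)$.
\end{itemize}
\end{theorem}

Thus $\Hd(H)=\Hp(H)$ for potentials that decay like $\exp(-\sqrt{|x|}/\log|x|)$, while equality can fail at the rate $\exp(-\sqrt{|x|}/\log^a|x|)$ for every $a>1$. For $d=3$, the example can be chosen to satisfy Hypotheses 2.1, 2.3 and 2.4 of \cite{FF} (Remark \ref{rem:d3}). Hence \cite[Theorem 2.6]{FF} becomes false if the finiteness assumptions are dropped. Part (a) extends Pavlov's finiteness theorem to all dimensions, in the dissipative case. Part (b) asks for more than an accumulation of eigenvalues, which is compatible with $\Hd(H)=\Hp(H)$. We know of no earlier example of this kind.

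\subsection{Ideas of the proof}
A vector $u\perp\Hb$ belongs to $\Ran W_-$ exactly when $CR(z)u$ is in the Hardy space of $\C_-$. This leads quickly to Theorem \ref{thm:AC}. Under \eqref{eq:B}, the only remaining obstruction is an entire function of $1/z$. We show that its order is less than one when $\rho>\frac{2d}{d+2}$, which forces it to vanish. Theorem \ref{thm:sharp}(a) follows from a boundary uniqueness theorem of Carleson.

For Theorem \ref{thm:sharp}(b), we solve the radial Schr\"odinger equation with the wave number replaced by the \emph{operator} $\kappa=-1+i\delta J$, where $J$ is the Volterra integration operator. We tune $V$ so that the Jost solution is regular at the origin. This produces decaying states whose spectrum is the single point $1$. The tuning takes place in a Banach algebra, and $I(\omega)<\infty$ is what gives this algebra a unit.

\subsection{Organization of the paper}
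Section \ref{s:prelim} contains preliminaries. Theorems \ref{thm:AC} and \ref{thm:Hd} are proven in Section \ref{s:abstract}, Theorem \ref{thm:short} in Section \ref{s:schr}, and Theorem \ref{thm:sharp} in Section \ref{s:sharp}. Three lemmas of function theory are deferred to the appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{The wave operator}
The next proposition extends \cite[Propositions 3.4, 3.5 and Theorem 4.1]{FF} to our hypotheses; see also \cite{Da,Si79}. Let $\mathcal S:=\{u:\sup_{t\ge0}\|e^{itH}u\|<\infty\}$.

\begin{proposition}\label{prop:wave}
Under Hypotheses \ref{h1} and \ref{h2}, $W_-$ exists, $e^{-itH}W_-=W_-e^{-itH_0}$ for all $t\in\R$, and $\|e^{itH}W_-v\|\to\|v\|$ as $t\to\infty$. In particular $W_-$ is injective. Moreover
\begin{equation}\label{eq:ran}
\Ker W_-^*=\Hb\oplus\Hd(H^*),\qquad \Ran W_-=\mathcal S\cap\Hb^\perp .
\end{equation}
\end{proposition}

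\begin{proof}
By Hypothesis \ref{h1} and the chain rule, it is enough to prove the same statements for $\Omega:=\slim_{t\to\infty} e^{-itH}e^{itH_V}$, defined on $\Hac$. By \eqref{eq:energy} and duality,
\begin{equation}\label{eq:dual}
\Big\|\int_Ie^{-isH}C^*g(s)\,ds\Big\|\le\|g\|_{L^2(I)}\quad\text{for all intervals } I\subset[0,\infty).
\end{equation}
The vectors $v\in E(K)\Hac$, with $K\subset\Lambda$ compact, are dense in $\Hac$. For them, Cook's formula and \eqref{eq:dual} show that $\Omega v$ exists, with
\begin{equation}\label{eq:cook}
\Omega v=v-\int_0^\infty e^{-isH}C^*Ce^{isH_V}v\,ds ,
\end{equation}
and that $\|(\Omega-1)e^{itH_V}v\|\to0$ as $t\to\infty$. The first assertions follow by density.

We claim that, for $u\perp\Hb$,
\begin{equation}\label{eq:claim}
\lim_{t\to\infty}e^{-itH_V}e^{itH^*}u\ \text{ exists and belongs to }\Hac .
\end{equation}
The vectors with this property form a closed subspace. Let $\mathcal M$ be the span of the vectors $e^{isH^*}C^*w$, with $s\in\R$ and $w\in\cH$. Then $\mathcal M^\perp=\{v: Ce^{-isH}v=0\text{ for all }s\}$. This subspace reduces $H_V$, and $H=H^*=H_V$ on it. Since $H_V$ has no singular continuous spectrum, $\mathcal M^\perp\ominus\Hb\subset\Hac$, and \eqref{eq:claim} is trivial there.

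Now let $u\in\mathcal M$, and put $u(t):=e^{itH^*}u$ and $g(t):=Cu(t)$. By \eqref{eq:energy}, both $g$ and $s\mapsto\langle u,u(s)\rangle$ are square integrable on $[0,\infty)$. Let $\mu_t$ be the spectral measure of $H_V$ in the state $u(t)$. For $s\ge0$, Duhamel's formula gives $\|e^{isH_V}u(t)-u(t+s)\|\to0$ as $t\to\infty$. Also $\partial_t\langle u(t),u(t+s)\rangle=-2\langle g(t),g(t+s)\rangle$. Therefore
\[
\lim_{t\to\infty}\int e^{is\lambda}d\mu_t(\lambda)=\langle u,u(s)\rangle-2\int_0^\infty\langle g(\tau),g(\tau+s)\rangle\,d\tau .
\]
By L\'evy's continuity theorem, $\mu_t$ converges weakly to a measure $\mu$. The first term on the right is square integrable, and the second is the Fourier transform of an integrable function. Hence $\mu$ is absolutely continuous. Given $\eps>0$, we can thus find a finite union $K\subset\Lambda$ of compact intervals with $\limsup_t\mu_t(\R\setminus K)<\eps$. By Hypothesis \ref{h2},
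\[
E(K)e^{-itH_V}u(t)=E(K)u-\int_0^tE(K)e^{-isH_V}C^*g(s)\,ds
\]
converges as $t\to\infty$. So $e^{-itH_V}u(t)$ converges, and its limit has spectral measure $\mu$. This proves \eqref{eq:claim}.

It follows that $\|\Omega^*y\|=\lim_t\|e^{itH^*}y\|$ for $y\perp\Hb$. Clearly $\Omega^*=0$ on $\Hb$. This gives the kernel, and the inclusion $\Ran\Omega\subset\mathcal S\cap\Hb^\perp$. Conversely, let $u\in\mathcal S\cap\Hb^\perp$. For $y\perp\Hb$ we have $\langle y,u\rangle=\langle e^{itH^*}y,e^{itH}u\rangle$, and letting $t\to\infty$ gives $|\langle y,u\rangle|\le c\|\Omega^*y\|$. This bound then holds for all $y$, and the Riesz representation theorem gives $u\in\Ran\Omega$.
\end{proof}

\subsection{The characteristic function}
For $z\in\C_-$ and $u\in\cH$, put
\[
\Theta(z):=1-2iC(H^*-z)^{-1}C^*,\qquad f_u(z):=C(H^*-z)^{-1}u,\qquad F_u(z):=CR(z)u .
\]
A direct computation gives $\|\Theta(z)w\|^2=\|w\|^2+4\im z\,\|(H^*-z)^{-1}C^*w\|^2$, so $\Theta(z)$ is a contraction. By the resolvent equation, for $z\in\C_-\setminus\sigma(H)$,
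\begin{equation}\label{eq:theta}
\Theta(z)^{-1}=1+2iCR(z)C^*,\qquad f_u(z)=\Theta(z)F_u(z).
\end{equation}
If $u$ is an eigenvector of $H$ with eigenvalue $z\in\C_-$, then $Cu\neq0$ and $\Theta(z)Cu=0$. Hence eigenvalues in $\C_-$ cannot accumulate at a regular point. If $u\perp\Hp(H^*)$, then all Riesz projections of $H$ in $\C_-$ annihilate $u$, so $F_u$ is holomorphic in $\C_-$.

Let $\Hardy$ be the Hardy space of $\cH$-valued functions on $\C_-$, with the norm of $L^2(\R;\cH)$. Up to constant factors, $f_u$ and $F_u$ are the Laplace transforms of $Ce^{itH^*}u$ and $Ce^{itH}u$. So \eqref{eq:energy} and the Paley--Wiener theorem give
\begin{align}
&f_u\in\Hardy,\qquad \pi^{-1}\|f_u\|^2=\|u\|^2-\lim_{t\to\infty}\|e^{itH^*}u\|^2, \label{eq:f}\\
&u\in\mathcal S\iff F_u\in\Hardy,\quad\text{and then}\quad \pi^{-1}\|F_u\|^2=\lim_{t\to\infty}\|e^{itH}u\|^2-\|u\|^2. \label{eq:F}
\end{align}

\section{Proof of the abstract results}\label{s:abstract}

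\subsection{Asymptotic completeness}
\begin{proof}[Proof of Theorem \ref{thm:AC}]
(i)$\Rightarrow$(ii). By compactness, $\Theta^{-1}$ is bounded outside a compact subset of $\C_-$. So there are finitely many non-real eigenvalues. If $u\perp\Hb\oplus\Hp(H^*)$, then $F_u$ is holomorphic, and $\|F_u(z)\|\le c\|f_u(z)\|$ outside that compact set. Hence $F_u\in\Hardy$, and $u\in\Ran W_-$ by \eqref{eq:F} and \eqref{eq:ran}. The opposite inclusion is contained in \eqref{eq:ran}.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The range of a bounded operator is closed if it has finite codimension. By \eqref{eq:ran}, the invariant subspace $\Hd(H^*)$ is finite dimensional, so it equals $\Hp(H^*)$. The Riesz projections of $H$ therefore split $\cH$ into the finite-dimensional space $\Hp(H)$ and the space $\Hp(H^*)^\perp=\Hb\oplus\Ran W_-$. On the latter, $H$ is similar to a self-adjoint operator. So there is a constant $L$ such that $\|R(z)\|\le L/\eps$ outside a compact subset of $\C_-$, where $\eps:=|\im z|$. For such $z$, and for $v=R(z)u$ or $v=R(z)^*u$, taking the imaginary part of $\langle v,u\rangle$ gives
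\[
\|Cv\|^2\le\eps\|v\|^2+|\langle v,u\rangle| .
\]
The second choice of $v$ yields $\eps\|R(z)C^*\|^2=\eps\|CR(z)^*\|^2\le L^2+L$. The first choice, with $u=C^*w$, then yields $\|Cv\|^2\le(L^2+L)\|w\|^2+\|Cv\|\|w\|$. Hence $\|CR(z)C^*\|\le L+1$.
\end{proof}

\subsection{Closedness of the range}\label{ss:closed}
In this subsection we also assume that $M(z):=C(H_V-z)^{-1}C^*$ extends from $\C_\pm$ to $\Lambda$ continuously in norm, with boundary values $M_\pm(\lambda)$. For $z\in\C_-$ we have $\re(1+iM(z))\ge1$ and $\Theta=(1-iM)(1+iM)^{-1}$. So $\Theta$ extends continuously to $\Lambda$, and $\Theta(\lambda)-1$ is compact. A point $\lambda\in\Lambda$ is therefore regular if and only if $\Theta(\lambda)$ is injective. In that case $CR(\mu-i\eps)C^*$ converges in norm as $\eps\downarrow0$, uniformly for $\mu$ near $\lambda$.

\begin{proposition}\label{prop:closed}
$\Ran W_-$ is closed if and only if there is $m>0$ such that $\|\Theta(\lambda)w\|\ge m\|w\|$ for all $\lambda\in\Lambda$ and $w\in\cH$.
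\end{proposition}

\begin{proof}
Suppose that the bound holds, and let $u=W_-v$. By Proposition \ref{prop:wave} and \eqref{eq:theta}--\eqref{eq:F},
\[
\|v\|^2=\|u\|^2+\pi^{-1}\|F_u\|^2\le\|u\|^2+\pi^{-1}m^{-2}\|f_u\|^2\le(1+m^{-2})\|u\|^2 .
\]
So the range is closed.

Conversely, suppose that $\|\Omega v\|\ge m\|v\|$ on $\Hac$. Let $Y:=\im M_+\ge0$, so that $CE(d\lambda)C^*=\pi^{-1}Y(\lambda)d\lambda$ on $\Lambda$. Take $v=\varphi(H_V)C^*w$, with $\varphi$ continuous and compactly supported in $\Lambda$. Apply \eqref{eq:cook} to $e^{-itH_V}v$, insert a factor $e^{-\eps s}$, and use that $1+iCR(z)C^*=(1-iM(z))^{-1}$ in $\C_+$. Letting $\eps\downarrow0$, we find
\[
Ce^{-itH}\Omega v=\frac1\pi\int e^{-it\lambda}\varphi(\lambda)(1-iM_+(\lambda))^{-1}Y(\lambda)w\,d\lambda .
\]
Since $\|e^{-itH}\Omega v\|\ge m\|v\|$ for all $t$, \eqref{eq:energy} gives $2\int_\R\|Ce^{-itH}\Omega v\|^2dt\le(1-m^2)\|v\|^2$. By Plancherel's theorem, and because $\varphi$ is arbitrary,
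\[
4\|(1-iM_+)^{-1}Yw\|^2\le(1-m^2)\langle w,Yw\rangle\quad\text{on }\Lambda .
\]
This says that $B:=2(1-iM_+)^{-1}Y^{1/2}$ satisfies $\|B\|^2\le1-m^2$. Finally, $M_-=M_+^*$ gives $1-\Theta^*\Theta=BB^*$, whence $\Theta^*\Theta\ge m^2$.
\end{proof}

\subsection{The space of decaying states}
\begin{proof}[Proof of Theorem \ref{thm:Hd}]
Let $y\in\Hd(H^*)$. We first show that $f_y\perp\Theta\Hardy$. Polarizing \eqref{eq:f} gives $\langle y,u\rangle=\pi^{-1}\langle f_y,f_u\rangle$ for every $u$. Let $\im z<-\|C\|^2$ and $w\in\cH$, and put $u:=(H^*-\bar z)^{-1}C^*w$ and $w':=w-2iCu$. Then $u=R(\bar z)C^*w'$, and the resolvent equation gives
\[
f_u(\lambda)=\frac{w'-\Theta(\lambda)w}{2i(\lambda-\bar z)} .
\]
By Cauchy's formula, the contribution of $w'$ to $\pi^{-1}\langle f_y,f_u\rangle$ is $\langle f_y(z),w'\rangle=\langle y,u\rangle$. So the contribution of $\Theta w$ vanishes. The functions $w/(\lambda-\bar z)$ span a dense subspace of $\Hardy$, and our assertion follows.

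Suppose in addition that $y\perp\Hp(H^*)$. Then $F_y$ is holomorphic and $\phi F_y=\phi\Theta^{-1}f_y\in\Hardy$. Dividing by the Blaschke factor, we get $\phi_{\mathrm o}F_y\in\Hardy$, where $\phi_{\mathrm o}$ is the outer factor of $\phi$. For every $h\in\mathsf H^\infty(\C_-)$, the function $h\phi_{\mathrm o}f_y=\Theta h\phi_{\mathrm o}F_y$ is thus orthogonal to $f_y$. Since $\phi_{\mathrm o}\mathsf H^\infty$ is weak-$*$ dense in $\mathsf H^\infty$, we obtain $f_y=0$, and so $y=0$. Hence $\Hd(H^*)=\Hp(H^*)$.

The argument did not use that $H_V$ is bounded below. It therefore applies to $-H^*$, with the function $\overline{\phi(-\bar z)}$, and gives $\Hd(H)=\Hp(H)$.
\end{proof}

\section{Application to Schr\"odinger operators}\label{s:schr}

\subsection{Verification of the hypotheses}\label{ss:verif}
Let $q:=V-iW$ satisfy $|q|\le c\langle x\rangle^{-\rho}$ with $\rho>1$, and let $G:=\langle x\rangle^{-\rho/2}$. We use the following classical facts \cite{RS,Ya}. Hypothesis \ref{h1} holds, and $H_V$ has no positive eigenvalue. The function $G(H_V-z)^{-1}G$ extends from $\C_\pm$ to $(0,\infty)$ continuously in norm. Finally, $\|GR_0(z)G\|\to0$ as $|z|\to\infty$.

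Hence Hypothesis \ref{h2} and the assumption of Section \ref{ss:closed} hold, with $\Lambda$ the complement of $0$ and of the eigenvalues of $H_V$. On $\Lambda\cap(-\infty,0)$, the operator $\Theta(\lambda)$ is unitary. By unique continuation \cite[Theorem XIII.63]{RS}, $\Hb=\{0\}$. With $K(z):=GR_0(z)qG^{-1}$, we have
\begin{equation}\label{eq:BS}
GR(z)G=(1+K(z))^{-1}GR_0(z)G,\qquad R(z)=R_0(z)-R_0(z)qG^{-1}(1+K(z))^{-1}GR_0(z).
\end{equation}
In particular, $\infty$ is regular.

Part (a) of Theorem \ref{thm:short} is now Proposition \ref{prop:closed}. A complete wave operator has closed range, so completeness implies \eqref{eq:B}. It also implies that eigenvalues can accumulate only at $0$. Part (d) therefore follows from Theorem \ref{thm:AC}.

\subsection{The threshold for $\rho>2$}
Part (c) follows from (d) and the next lemma. The argument based on the sign of $W$ is due to Wang \cite{Wa1}.

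\begin{lemma}\label{lem:zero}
If $\rho>2$, then $0$ is regular.
\end{lemma}

\begin{proof}
Write $z=k^2$ with $\im k>0$. We decompose $R_0(z)\phi=T(z)\phi+g(z)e_z\int e_z\phi$, in such a way that $GT(z)G$ converges in norm to a compact self-adjoint operator $GTG$ as $z\to0$.

For $d\ge3$, take $g=0$. Convergence follows from the uniform boundedness of $\langle x\rangle^{-1}R_0(z)\langle x\rangle^{-1}$ \cite{KY} and the local convergence of the kernel. For $d=1$, take $g=i/2k$ and $e_z=e^{ik|x|}$. The kernel of $T(z)$ is then bounded by $\min(|x|,|y|)$ and converges pointwise. For $d=2$, take $e_z=1$ and $g=-\frac1{2\pi}(\log(-ik/2)+\gamma_{\mathrm E})$, where $\gamma_{\mathrm E}$ is Euler's constant. The kernel of $T(z)$ is then $-\frac1{2\pi}\log|x-y|+\mathcal O(|k|^\eps|x-y|^\eps)$ for every small $\eps>0$. For $d\le2$, the convergence thus holds in Hilbert--Schmidt norm, $|g(z)|\to\infty$, and $Ge_z\to G$ in $L^2$.

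Suppose that $0$ is singular. Then there are $z_n\to0$ and $u_n$ with $\|Gu_n\|=1$ and $(H-z_n)u_n=Gr_n$, where $r_n\to0$. We have $u_n=R_0(z_n)\phi_n$ with $\phi_n:=Gr_n-qu_n$. Along a subsequence, $G^{-1}\phi_n$ converges weakly to some $G^{-1}\phi$, and so $GT(z_n)\phi_n\to GT\phi$. If $d\le2$, the numbers $g(z_n)\int e_{z_n}\phi_n$ are bounded. We may assume that they converge to some $a$, and it follows that $\int\phi=0$. If $d\ge3$, put $a=0$.

Then $Gu_n\to Gu$, where $u:=T\phi+a\neq0$, and $-\Delta u=\phi=-qu$. The number $-\int q|u|^2=\langle u,\phi\rangle=\langle T\phi,\phi\rangle$ is real, so $Wu=0$. This contradicts unique continuation.
\end{proof}

\subsection{Slowly decaying potentials}
\begin{proof}[Proof of Theorem \ref{thm:short}(b)]
Assume \eqref{eq:B}, and let $u\perp\Hp(H^*)$. We have to show that $F:=F_u\in\Hardy$. Note that $F(z)=CR(z)u$ is holomorphic in all of $\C\setminus[0,\infty)$.

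\emph{Step 1: an entire function.} The function $\Theta^{-1}$ is continuous up to $\R\setminus\{0\}$, with bounded boundary values. So $F(\cdot-i\eps)$ converges in $L^2_{\rm loc}(\R\setminus\{0\})$ to $\Theta^{-1}f_u\in L^2(\R;\cH)$. Write this limit as $F_-+F_+$, with $F_\pm$ in the Hardy space of $\C_\pm$. By Morera's theorem, the function equal to $F-F_-$ in $\C_-$ and to $F_+$ in $\C_+$ extends holomorphically to $\C\setminus\{0\}$. Since $\infty$ is regular, it is $\mathcal O(|\im z|^{-1/2})$ for large $|z|$. By the mean value property, it tends to $0$ at infinity.

In the variable $\zeta=1/z$, we thus obtain an entire function $\Phi$ with $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
\|\Phi(\zeta)\|\le\begin{cases}c|\zeta||\im\zeta|^{-1/2},&\im\zeta<0,\\ \|F(1/\zeta)\|+c|\zeta||\im\zeta|^{-1/2},&\im\zeta>0.\end{cases}
\end{equation}
It suffices to prove that $\Phi=0$.

\emph{Step 2: a determinant.} Because $\rho>\frac{2d}{d+2}$, we can choose $p$ with $\max(1,\frac d2,\frac d\rho)<p<\frac d2+1$. Put $\gamma:=p-\frac d2\in(0,1)$ and $s(\zeta):=|\zeta|/\dist(\zeta,[0,\infty))$. We have $G\in L^{2p}$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si}, applied to $G|R_0(z)|^{1/2}$, gives the Schatten norm bound
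\[
\|K(z)\|_p^p\le c\int_{\R^d}\big||\xi|^2-z\big|^{-p}d\xi\le c|\zeta|^\gamma s(\zeta)^p .
\]
Let $D(z):=\det_{\lceil p\rceil}(1+K(z))$. This function is holomorphic in $\C\setminus[0,\infty)$ and does not vanish identically. By \cite[Section XI.9]{DS}, both $|D|$ and $\|D(1+K)^{-1}\|$ are at most $\exp(c+c\|K\|_p^p)$. Since $\|R_0(z)\|=|\zeta|s(\zeta)$, \eqref{eq:BS} yields
\begin{equation}\label{eq:DF}
\log^+|D(z)|+\log^+\|D(z)F(z)\|\le c(1+|\zeta|^\gamma)s(\zeta)^p .
\end{equation}

\emph{Step 3: $\Phi$ has finite order.} Map the half-plane $\im\zeta>0$ conformally onto the disc $|w|<1$. Then $1-|w|$ is comparable to $\im\zeta/\langle\zeta\rangle^2$. By \eqref{eq:DF}, Lemma \ref{lem:div} and \eqref{eq:Phi}, there is $N$ such that $\log\|\Phi(\zeta)\|\le c(\langle\zeta\rangle^2/|\im\zeta|)^N$ for all non-real $\zeta$. By Lemma \ref{lem:order}, $\Phi$ has finite order.

\emph{Step 4: the order is less than one.} Fix $\beta\in(\max(\gamma,\frac12),1)$. Any ray from $0$ in $\{\im\zeta>0\}$ lies inside an open sector of aperture $\pi/\beta<2\pi$ whose closure meets $[0,\infty)$ only at $0$. Let $\zeta'$ be $\zeta$, rotated so that this sector is symmetric about the positive axis. In the sector, $s$ is bounded and $\re\zeta'^\gamma\ge c|\zeta|^\gamma$. So $D$ and $DF$ become bounded after multiplication by $\exp(-c\zeta'^\gamma)$, with $c$ large.

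The map $\zeta'\mapsto\zeta'^\beta$ sends the sector onto a half-plane. Passing to the disc, $1-|w|$ is comparable to $|\zeta|^{-\beta}$ far out on our ray. Lemma \ref{lem:div} with $N=0$ gives $\log\|F(1/\zeta)\|\le c|\zeta|^\beta$ there. Hence $\log\|\Phi\|\le c(1+|\zeta|^\beta)$ on every non-real ray, with $c$ depending on the ray. By Step 3 and the Phragm\'en--Lindel\"of principle in narrow sectors, $\Phi$ has order at most $\beta$.

The entire function $\Phi(\zeta)/\zeta$ has order less than one, and by \eqref{eq:Phi} it is bounded on the line $\im\zeta=-1$. It is therefore constant. It tends to zero along the negative imaginary axis, so $\Phi=0$.
\end{proof}

\section{The optimal rate of decay}\label{s:sharp}

In this section, $\omega$ is a weight and $|q|\le ce^{-\omega(|x|)}$. By Section \ref{s:schr}, the spectral singularities, and with them the accumulation points of eigenvalues, lie in a compact subset of $(0,\infty)$.

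\subsection{A local determinant}
We now take $G:=e^{-\omega(|x|)/2}$ in \eqref{eq:BS}. Fix $k_0<0$. For $k$ close to $k_0$ with $\im k>0$, the point $z=k^2$ lies in $\C_-$, close to $k_0^2$.

\begin{lemma}\label{lem:det}
There are $\tau>0$ and a function $D\not\equiv0$ on $Q:=\{|k-k_0|<\tau,\ \im k\ge0\}$, bounded, smooth up to the real axis and holomorphic in the interior, such that
\[
\|(1+K(k^2))^{-1}\|\le c/|D(k)|\quad\text{for }k\in Q,\ \im k>0 .
\]
Moreover, for small $a>0$, the Taylor coefficients $d_m$ of $w\mapsto D(k_0+ia(1-w))$ at $w=0$ satisfy $|d_m|\le ce^{-c'\omega(m)}$ with $c'>0$.
\end{lemma}

\begin{proof}
Let $K_j(k)$ be $K(k^2)$, multiplied on both sides by the indicator function of $\{|x|\le2^j\}$. The kernel of $R_0(k^2)$ continues holomorphically to the disc $|k-k_0|<|k_0|/2$. It is bounded there by $c(1+|x-y|^{1-d})e^{|x-y|\max(0,-\im k)}$. So $K_j$ is holomorphic and compact in this disc. For $\tau<|k_0|/2$, consider the decreasing sequence of sets
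\[
U_j:=\{|k-k_0|<\tau,\ \im k>-2^{-j-4}\omega(2^j)\}.
\]
On $U_j$, the Schur test gives
\[
\|K_{j+1}-K_j\|\le c\,2^{jd}e^{-\omega(2^j)/2}e^{\omega(2^j)/4}\le ce^{-\omega(2^j)/5},
\]
with $c$ independent of $j$ and $\tau$. Choose $j_0$ large, then $\tau$ small, and an operator $P$ of finite rank close to $K_{j_0}(k_0)$. Then $\|K_j-P\|\le\frac12$ on $U_j$ for all $j\ge j_0$. The functions
\[
D_j:=\det\big(1+(1+K_j-P)^{-1}P\big)
\]
are holomorphic and uniformly bounded on $U_j$, and $|D_{j+1}-D_j|\le ce^{-\omega(2^j)/5}$ on $U_{j+1}$. Let $D$ be their limit on $Q$. Cauchy's estimates on discs of radius $c2^{-j}$ show that $D$ is smooth, after reducing $\tau$. The bound on $(1+K)^{-1}$ is Cramer's rule. Also $D\not\equiv0$, because $D(k)\ne0$ when $\im k>0$ and $k^2$ is not an eigenvalue of $H$.

For small $a$, the map $w\mapsto k_0+ia(1-w)$ sends the closed unit disc into $Q$. It sends the disc $|w|\le1+c2^{-j}\omega(2^j)$ into $U_j$. For $2^j\le m<2^{j+1}$, Cauchy's estimates applied to $D-D_j$ and to $D_j$ give
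\[
|d_m|\le ce^{-\omega(2^j)/6}+c\big(1+c2^{-j}\omega(2^j)\big)^{-m}\le ce^{-c'\omega(m)} .\qedhere
\]
\end{proof}

\subsection{The case $I(\omega)=\infty$}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
By Lemmas \ref{lem:det} and \ref{lem:carleson}, some derivative of $D$ is non-zero at $k_0$. By Taylor's formula, $|D(k)|\ge c|k-k_0|^n$ near $k_0$ in $Q$, for some $n$. So \eqref{eq:BS} gives $\|CR(z)C^*\|\le c|z-k_0^2|^{-n}$ for $z\in\C_-$ near $k_0^2$. By compactness, there are finitely many spectral singularities and eigenvalues, and Theorem \ref{thm:Hd} applies with a rational $\phi$.
\end{proof}

\subsection{The case $I(\omega)<\infty$}
We prove Theorem \ref{thm:sharp}(b) in five steps. We first enlarge the weight. Let $\omega_j(r):=\min(\omega(r),r\omega(r_j)/r_j)$. Then $\int_0^\infty\omega_j(r)r^{-3/2}dr\to0$ as $r_j\to\infty$. If $r_j$ grows fast enough, $\tom:=\sum_j\omega_j$ is a weight with $I(\tom)<\infty$ and $\tom/\omega\to\infty$. In particular, for each $\delta\in(0,1)$,
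\begin{equation}\label{eq:tom}
\tom(\delta r)\ge\delta\tom(r)\ge\omega(r)\quad\text{for large }r .
\end{equation}

\subsubsection*{Step 1: a Banach algebra}
On $L^2(0,1)$, let $Jf(x):=\int_0^xf$. This operator has spectrum $\{0\}$, and $J+J^*=\langle1,\cdot\rangle1$. Hence
\begin{equation}\label{eq:J}
\|e^{-tJ}\|\le1\quad(t\ge0),\qquad \int_0^\infty|\langle1,e^{-tJ}f\rangle|^2dt\le\|f\|^2 .
\end{equation}
The space $X:=L^1((0,\infty),e^{\tom(t)}dt)$ is a Banach algebra under convolution, and
\[
\mathcal L(b):=\int_0^\infty b(t)e^{-tJ}dt
\]
is a continuous homomorphism into the bounded operators. Let $\cB:=\mathcal L(X)$, with the quotient norm. It is a commutative Banach algebra of operators, and its norm dominates the operator norm.

\begin{lemma}\label{lem:alg}
The algebra $\cB$ contains the identity and $J$, and $\|e^{-tJ}\|_\cB\le ce^{\tom(t)}$ for $t\ge0$.
\end{lemma}

\begin{proof}
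We use the classical construction of Ingham \cite{In}. Let $\theta(y):=2\tom(y^2)$ and $y_n:=\theta^{-1}(n)$. Then
\[
\sum_{n\ge1}\frac1{y_n}=\int_0^\infty\lfloor\theta(y)\rfloor\frac{dy}{y^2}<\infty ,
\]
because $I(\tom)<\infty$. So $\prod_n\sin(ey/y_n)/(ey/y_n)$ is the Fourier transform of an even, compactly supported probability density $\psi$. This product is bounded by $e^{1-\theta(|y|)}$. For $L$ large, the odd functions $\chi_j:=\psi*(\xi^j\mathbf 1_{[-L,L]})$, $j=1,3$, are equal on $[-1,1]$ to $\xi$ and to $\xi^3+\mathrm{const}\cdot\xi$. By Fourier inversion,
\[
\chi_j(\xi)=\int_0^\infty b_j(y^2)\sin(2y\xi)\,dy,\qquad |b_j(t)|\le ce^{-2\tom(t)} .
\]
Thus $b_j\in X$. Summing the exponential series gives $e^{-tJ}\sqrt x=\sin(2\sqrt{tx})/(2\sqrt t)$, so $\mathcal L(b_j)\sqrt x=\chi_j(\sqrt x)$. Now $\mathcal L(b_j)$ commutes with $J$, the vector $\sqrt x$ is cyclic for $J$, and $J\sqrt x=\frac23x^{3/2}$. Therefore $\mathcal L(b_1)=1$ and $\mathcal L(b_3)=\frac32J+\mathrm{const}$. Finally $e^{-tJ}=\mathcal L(b_1(\cdot-t))$, and the bound follows from the subadditivity of $\tom$.
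\end{proof}

Fix $\eta\in C_0^\infty((t_0,2t_0))$ with $\eta\ge0$ and $\int\eta=1$. We take $t_0>0$ so small that $\mathcal L(\eta)$ is invertible in $\cB$. For $b\in X$, the function $\tilde b:=\eta*b$ is smooth, vanishes for $t\le t_0$, and satisfies
\begin{equation}\label{eq:bt}
\|\tilde b^{(n)}\|_X+\sup_te^{\tom(t)}|\tilde b^{(n)}(t)|\le c_n\|b\|_X .
\end{equation}
Every $y\in\cB$ can be written as $y=\mathcal L(\tilde b)$, with $\|b\|_X\le c_0\|y\|_\cB$ for a fixed constant $c_0$.

\subsubsection*{Step 2: a potential with a real resonance}
For radial functions $r^{(1-d)/2}\psi(r)$, $r=|x|$, the equation $(-\Delta+q-k^2)u=0$ reads
\begin{equation}\label{eq:rad}
-\psi''+\ell r^{-2}\psi+q\psi=k^2\psi,\qquad \ell:=(d-1)(d-3)/4 .
\end{equation}
For $q=0$, $r\ge1$ and $|k+1|\le\frac12$, Hankel functions provide solutions $h_\pm(r,k)=e^{\pm ikr}a_\pm(r,k)$. They are holomorphic in $k$, and
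\[
|a_\pm(r,k)-1|\le c/r,\qquad h_+'h_--h_+h_-'=2ik .
\]
At $k=-1$ we have $h_-=\overline{h_+}$, so that $\im(\overline{h_+}h_+')=-1$.

As in \cite{Wa2}, we obtain a potential by prescribing its resonant state. Let $A(r)>0$ be smooth, equal to a multiple of $r^{(d-1)/2}$ for $r\le1$ and to $|h_+(r,-1)|$ for $r\ge3$. Let $\chi$ be smooth and non-decreasing, equal to $0$ for $r\le3$ and to $1$ for $r\ge4$. Put $\psi_0:=Ae^{i\vartheta}$, where $A^2\vartheta'=-\chi$. We choose the constant of integration so that $\psi_0=h_+(\cdot,-1)$ for $r\ge4$. Then
\[
q_0:=1+\psi_0''/\psi_0-\ell r^{-2}
\]
is smooth, equals $1$ for $r\le1$, and vanishes for $r\ge4$. Moreover $W:=-\im q_0=\chi'/A^2\ge0$, and $W\not\equiv0$.

Let $\varphi(r,k)$ be the solution of \eqref{eq:rad} with $q=q_0$ which is regular at the origin, normalized to be entire in $k$ with $\varphi(\cdot,-1)=\psi_0$. For $r\ge4$,
\[
\varphi=\alpha_0(k)h_++\beta_0(k)h_-,\qquad \alpha_0(-1)=1,\quad\beta_0(-1)=0,
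\]
where $\alpha_0$ and $\beta_0$ are holomorphic near $-1$.

\subsubsection*{Step 3: matching with an operator as wave number}
Let $\delta>0$ be small, and put $\kappa:=-1+i\delta J\in\cB$. In this step, constants do not depend on $\delta$. Functions of $k$ that are holomorphic near $-1$ are evaluated at $\kappa$ by their Taylor series. We abbreviate $a_\pm(r):=a_\pm(r,\kappa)$ and $\Gamma:=\beta_0(\kappa)\alpha_0(\kappa)^{-1}$. Then
\begin{equation}\label{eq:est}
\|a_\pm(r)-1\|_\cB\le c/r,\qquad\|\Gamma\|_\cB\le c\delta,\qquad\|e^{2i\kappa t}\|_\cB\le ce^{\tom(2\delta t)}\quad(t\ge0).
\end{equation}
With each $b\in X$ we associate the real potential
\[
v_b(r):=4\delta\re\big(e^{2ir}\,\tilde b(2\delta r)\big).
\]
It vanishes for $r\le t_0/2\delta$, and we assume that $t_0/2\delta\ge5$. By \eqref{eq:bt},
\begin{equation}\label{eq:v}
\int|v_b(r)|e^{\tom(2\delta r)}dr\le c\|b\|_X .
\end{equation}
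A change of variables gives
\begin{equation}\label{eq:lin}
\int_0^\infty e^{2i\kappa r}v_b(r)\,dr=\mathcal L(\tilde b)+\int_0^\infty e^{-2it/\delta}\,\overline{\tilde b(t)}\,e^{-tJ}dt .
\end{equation}
After one integration by parts, \eqref{eq:bt} and Lemma \ref{lem:alg} show that the last term has $\cB$-norm at most $c\delta\|b\|_X$.

Consider the following equation for a bounded continuous function $m:[4,\infty)\to\cB$:
\begin{equation}\label{eq:jost}
m(r)=a_+(r)+\frac1{2i\kappa}\int_r^\infty\big[a_-(r)a_+(s)e^{2i\kappa(s-r)}-a_+(r)a_-(s)\big]v_b(s)m(s)\,ds .
\end{equation}
By \eqref{eq:est} and \eqref{eq:v}, the integral operator has norm at most $c\|b\|_X$. It is real-linear in $b$. So if $b$ and $b'$ lie in a ball $\|b\|_X\le\tau$ with $\tau$ small, there is a unique solution $m_b$, and
\begin{equation}\label{eq:m}
\sup_r\|m_b-a_+\|_\cB\le c\tau,\qquad\sup_r\|m_b-m_{b'}\|_\cB\le c\|b-b'\|_X .
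\end{equation}
The function $\Psi(r):=e^{i\kappa r}m_b(r)$ equals $\alpha_b(r)h_+(r,\kappa)+\beta_b(r)h_-(r,\kappa)$, where
\[
\alpha_b(r):=1-\frac1{2i\kappa}\int_r^\infty a_-v_bm_b\,ds,\qquad\beta_b(r):=\frac1{2i\kappa}\int_r^\infty e^{2i\kappa s}a_+v_bm_b\,ds .
\]
These are the equations of variation of constants. Hence $\Psi$ solves \eqref{eq:rad} on $[4,\infty)$, with $k=\kappa$ and $q=v_b$.

We want a zero of
\[
\mathcal F(b):=2i\kappa\big(\beta_b(4)-\Gamma\alpha_b(4)\big)=\int e^{2i\kappa s}a_+v_bm_b\,ds+\Gamma\int a_-v_bm_b\,ds-2i\kappa\Gamma .
\]
Write $\mathcal F(b)=\mathcal L(\tilde b)+\mathcal R(b)$. For $s\ge t_0/2\delta$ we have $\|a_+m_b-1\|_\cB\le c(\delta+\tau)$. Together with \eqref{eq:est}, \eqref{eq:v}, \eqref{eq:lin} and \eqref{eq:m}, this shows that, on the ball,
\[
\|\mathcal R(0)\|_\cB\le c_1\delta,\qquad\|\mathcal R(b)-\mathcal R(b')\|_\cB\le c_1(\delta+\tau)\|b-b'\|_X .
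\]
Fix $\tau$, and then $\delta$, so that $c_0c_1(\delta+\tau)\le\frac12$ and $2c_0c_1\delta\le\tau$. We iterate as in Graves' theorem \cite{Gr}. Put $b^0:=0$ and $b^{n+1}:=b^n-p^n$, where $\mathcal L(\eta*p^n)=\mathcal F(b^n)$ and $\|p^n\|_X\le c_0\|\mathcal F(b^n)\|_\cB$. Then $\mathcal F(b^{n+1})=\mathcal R(b^{n+1})-\mathcal R(b^n)$, so $\|\mathcal F(b^n)\|_\cB\le2^{-n}c_1\delta$ by induction. The sequence stays in the ball and converges to some $b$ with
\[
\mathcal F(b)=0,\qquad\|b\|_X\le2c_0c_1\delta .
\]

From now on $\delta$ and $b$ are fixed. We define $q:=q_0+v_b$ and $V:=\re q$. By \eqref{eq:bt} and \eqref{eq:tom}, $V$ and $W$ have the decay and regularity required in the theorem. Since $\beta_b(4)=\Gamma\alpha_b(4)$, we have $\Psi=\alpha_b(4)\alpha_0(\kappa)^{-1}\varphi(\cdot,\kappa)$ on $[4,5]$. We extend $\Psi$ to $0<r<4$ by this formula. The result is a solution of \eqref{eq:rad} on $(0,\infty)$, with $k=\kappa$, which is regular at the origin.

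\subsubsection*{Step 4: decaying states}
For $f\in L^2(0,1)$, define
\[
(Uf)(x):=|x|^{(1-d)/2}\langle1,\Psi(|x|)f\rangle .
\]
In operator norm, $\|e^{i\kappa t}\|\le1$ for $t\ge0$, and \eqref{eq:jost} gives $m_b(r)=1+\mathcal O(1/r)$. Hence
\[
\langle1,\Psi(r)f\rangle=e^{-ir}\langle1,e^{-\delta rJ}f\rangle+\mathcal O(\|f\|/r),\qquad r\geq4 .
\]
By \eqref{eq:J}, $U$ is bounded from $L^2(0,1)$ to $L^2(\R^d)$. It is not zero, because $\Psi(r)$ is invertible for large $r$. The differential equation shows that $Uf$ lies in the domain of $H$ and that $HU=U\kappa^2$. Since $\kappa^2$ has spectrum $\{1\}$, every $u\in\Ran U$ satisfies
\begin{equation}\label{eq:qn}
\lim_{n\to\infty}\|(H-1)^nu\|^{1/n}=0 .
\end{equation}
Complex conjugation exchanges $H$ and $H^*$, and $W_-^*H^*\subset H_0W_-^*$. So $\|(H_0-1)^nW_-^*\bar u\|^{1/n}\to0$. By the spectral theorem, $W_-^*\bar u\in\Ker(H_0-1)=\{0\}$. Now \eqref{eq:ran} gives $\bar u\in\Hd(H^*)$, that is, $u\in\Hd(H)$.

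\subsubsection*{Step 5: $\Ran U\cap\Hp(H)=\{0\}$}
Let $z_j$ be the eigenvalues of $H$, and let $n_j$ be their orders as poles of $R$. Near a point $k_0^2>0$, Lemma \ref{lem:det} and \eqref{eq:BS} bound $n_j$ by the order of the corresponding zero of the bounded holomorphic function $D$. The Blaschke condition for $D$ and a compactness argument give $\sum_jn_j|\im z_j|<\infty$. Let $B$ be the Blaschke product in $\C_-$ with zeros $z_j$ of order $n_j$. Write $B=B_NB^{N}$, where $B_N$ contains the factors with $j\le N$. Then $B^N\to1$ pointwise and boundedly in $\C_-$.

Let $T$ be the restriction of $H$ to $\Hd(H)$. The contraction semigroup $e^{-itT}$ tends strongly to zero, so it is completely non-unitary. Hence the rational functional calculus of $T$ extends to a contractive homomorphism on $\mathsf H^\infty(\C_-)$, which turns bounded pointwise convergence into weak convergence \cite[Chapter III]{SNF}. The operator $B(T)$ annihilates all generalized eigenvectors, and therefore all of $\Hp(H)$.

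Let $u\in\Ran U\cap\Hp(H)$, and put $u_N:=B^N(T)u$. Then $B_N(T)u_N=0$. So $u_N$ lies in the finite-dimensional sum of the generalized eigenspaces of $z_1,\dots,z_N$, on which $H-1$ is invertible. But $u_N$ inherits \eqref{eq:qn} from $u$. This forces $u_N=0$. Since $u_N\to u$ weakly, $u=0$.

Thus $\Ran U$ is a non-zero subspace of $\Hd(H)$ that meets $\Hp(H)$ only at $0$. This proves Theorem \ref{thm:sharp}(b). \qed

\begin{remark}\label{rem:d3}
Let $d=3$, so that $\ell=0$ and $|h_+|=1$. We may choose $A$ with $A''\ge-A$. Then $\re q_0=1+A''/A-\chi^2/A^4\ge0$. An integration by parts and \eqref{eq:bt} give
\[
\Big|\int_r^\infty v_b\Big|\le c\delta\|b\|_Xe^{-\tom(2\delta r)}\le c\delta/r,
\]
with $c$ independent of $\delta$. By Hardy's inequality, $H_V\ge-\frac12\Delta$ for small $\delta$. So $H_V$ has no eigenvalue and no zero-energy resonance. The weighted resolvent of $H_V$ is then uniformly bounded \cite{JK}, and Hypotheses 2.1, 2.3 and 2.4 of \cite{FF} hold.
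\end{remark}

\appendix
\section{Three lemmas of function theory}

These facts are classical. We include their short proofs.

\begin{lemma}\label{lem:div}
Let $D\not\equiv0$ and $F$ be holomorphic in the unit disc, with $D$ scalar and $F$ vector-valued. Suppose that $\log|D|$ and $\log\|DF\|$ are at most $c(1-|w|)^{-N}$, where $N\ge0$. Then $\log\|F(w)\|\le c'(1-|w|)^{-N-1}$.
\end{lemma}

\begin{proof}
The means of $\log|D|$ over the circles $|w|=r\ge\frac12$ are bounded below. So the means of $\log^-|D|$, and hence those of $\log^+\|F\|$, are at most $c(1-r)^{-N}$. Now majorize the subharmonic function $\log^+\|F\|$ by its Poisson integral over the circle of radius $(1+|w|)/2$.
\end{proof}

\begin{lemma}\label{lem:order}
An entire function $\Phi$ with $\log\|\Phi(\zeta)\|\le c(\langle\zeta\rangle^2/|\im\zeta|)^N$ has finite order.
\end{lemma}

\begin{proof}
Let $v:=\log^+\|\Phi\|$ and $0<s<\min(1,1/N)$. Fix $\zeta$, and let $\zeta_1$ maximize $(1-|\zeta'-\zeta|)^{2/s}v(\zeta')$ over the disc $|\zeta'-\zeta|\le1$. We may assume that this maximum is positive. Put $r:=(1-|\zeta_1-\zeta|)/2$. On the disc of radius $r$ about $\zeta_1$ we have $v\le2^{2/s}v(\zeta_1)$. Since $v$ is subharmonic,
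\[
v(\zeta_1)\le cr^{-2}v(\zeta_1)^{1-s}\int_{|\zeta'-\zeta|<1}v^s .
\]
Therefore $v(\zeta)^s\le4r^2v(\zeta_1)^s\le c\int_{|\zeta'-\zeta|<1}v^s\le c\langle\zeta\rangle^{2Ns}$.
\end{proof}

The last lemma is a form of the uniqueness theorem of Carleson \cite{Ca}; see also Korenblum \cite{Ko}.

\begin{lemma}\label{lem:carleson}
Let $\omega$ be a weight with $I(\omega)=\infty$, and let $|d_m|\le ce^{-c'\omega(m)}$. If $\sum_{m\ge0} d_mw^m$ vanishes at $w=1$ together with all its derivatives, then $d_m=0$ for all $m$.
\end{lemma}

\begin{proof}
We have $\sum_md_mm^n=0$ for all $n\geq0$. So all derivatives of $g(t):=\sum_md_m\cos(t\sqrt m)$ vanish at $t=0$. Let $r_n:=\omega^{-1}(n)$. Since $\omega(\lambda r_n)\ge\lambda^\epsilon n$ for $\lambda\ge1$,
\[
|g^{(n)}(t)|\le c\sup_mm^{n/2}e^{-c'\omega(m)/2}\le(c\sqrt{r_n})^n,\qquad n\geq1 .
\]
Moreover $\sum_nr_n^{-1/2}=\frac12\int_0^\infty\lfloor\omega(r)\rfloor r^{-3/2}dr=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}, $g\equiv0$. The coefficients of an almost periodic function are unique, so all $d_m$ vanish.
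\end{proof}

\end{document}
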